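\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Free and Kazhdan automata from Hermite's inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Glasner and Mozes showed that the states of a single bi-reversible automaton can generate a
free group, and that they can generate a lattice in $\PGL_3(\Q_p)$, hence an infinite Kazhdan
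group. We prove both results by one short argument. States and letters are given by
$2\times2$ matrices over the Gaussian integers or by $3\times3$ matrices over the Eisenstein
integers. The main arithmetic step is Hermite's bound for the shortest vector of a lattice of
rank at most three, and its proof is included.
\end{abstract}
\maketitle

\section{Introduction}
Write $X^{*}$ for the set of finite words in a finite alphabet $X$.
\begin{definition}
An automaton $A$ consists of an alphabet $X$, a finite set of states $Q$, an output map
$\lambda:Q\times X\to X$ and a transition map $\tau:Q\times X\to Q$. Every state fixes the
empty word and acts on the rest of $X^{*}$ by the rule
$$q\cdot(xw)=\lambda(q,x)\,\bigl(\tau(q,x)\cdot w\bigr)\qquad (x\in X,\ w\in X^{*}).$$
When all the states act bijectively, $G(A)$ denotes the group of permutations they generate.
\end{definition}

Bi-reversible automata, whose definition is recalled in section \ref{sec:graphs}, were
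introduced in \cite{MNS}. Glasner and Mozes \cite{GM} constructed two families of them, for
which $G(A)$ is respectively a free group and a lattice in $\PGL_3(\Q_p)$. The aim of this
note is a simple proof of their result, in the following form.

\begin{theorem}\label{thm:main}
Let $p$ and $l$ be distinct primes.
\begin{enumerate}
\item[(a)] If $p\equiv l\equiv1\pmod 4$, there is a bi-reversible automaton $A$ with $p+1$
states and $l+1$ letters such that $G(A)$ is free of rank $(p+1)/2$. The states act as the
elements of a free basis and their inverses.
\item[(b)] If $p\equiv l\equiv1\pmod 3$, there is a bi-reversible automaton $A$ with
$2(p^2+p+1)$ states and $2(l^2+l+1)$ letters such that $G(A)$ is isomorphic to a cocompact
lattice in $\PGL_3(\Q_p)$. In particular $G(A)$ is infinite and has property $(T)$.
\end{enumerate}
In both cases the dual automaton has the same properties with $p$ and $l$ exchanged.
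\end{theorem}

The automata in (a) are those of \cite{GM}. The automata in (b) have the same form of
conclusion as theirs but a different range of primes, since \cite{GM} uses primes congruent
to $1$, $2$ or $4$ modulo $7$. That condition belongs to an auxiliary lattice
\cite[Proposition 3.6]{GM}, which we replace and do not reconstruct. The general statements
\cite[Propositions 3.4 and 3.7]{GM}, which apply to any suitable lattice, also follow from our
argument.

The proof in \cite{GM} goes from a lattice in a product of two $p$-adic groups to a square
complex, and identifies $G(A)$ through the action of the fundamental group on a product of
trees. For free groups the required properties of the lattice are quoted from the theory of
quaternion algebras. For Kazhdan groups they are derived from a theorem of Mumford \cite{Mum},
using reduction theory, weak approximation and a computation modulo $7$. Since then, free
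groups have also been obtained by a combinatorial study of Aleshin's automaton and its
relatives \cite{VV,SVV}. We know of no second proof for Kazhdan groups.

Section \ref{sec:graphs} attaches an automaton to a group that acts simply transitively on a
product of two graphs. The idea of using such an action is due to Glasner and Mozes, and it is
applied to other graphs in \cite{CV}. For related descriptions of $G(A)$ see \cite{BK,Fra}. We
let the words of $X^{*}$ be the walks in one of the two graphs. The group $G(A)$ can then be
read off directly, with no square complex or covering space.

Section \ref{sec:examples} constructs the actions, for (a) and (b) at once. The groups
themselves are not new. In case (a) they are the two-prime versions of the quaternion groups of
Lubotzky, Phillips and Sarnak \cite{LPS}. In case (b) they are the two-prime versions of the
Eisenstein lattices of Evra, Feigon, Maurischat and Parzanchevski, who proved simple
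transitivity on a single building \cite[Theorem 5.2]{EFMP}. The congruence condition on the
diagonal is taken from there and from \cite{EP}. Our contribution is to use these groups in
place of Mumford's, and to verify what is needed by hand. Beyond elementary algebra we quote
only the basic properties of the building of $\PGL_n(\Q_p)$ and, as in \cite{GM}, Kazhdan's
theorem.

\section{Automata and products of graphs.}\label{sec:graphs}
\subsection{Automata}
Call $(q,x,y,r)$ a \emph{square} of $A$ if $y=\lambda(q,x)$ and $r=\tau(q,x)$. The \emph{dual}
automaton $A^{*}$ has states $X$ and alphabet $Q$. For every square, its state $x$ reads $q$,
writes $r$ and passes to the state $y$.
\begin{definition}
The automaton $A$ is bi-reversible if, as $(q,x,y,r)$ runs over the squares, each of the pairs
$(q,y)$, $(r,x)$ and $(r,y)$ takes every value in $Q\times X$ exactly once.
\end{definition}
\noindent These three conditions express the invertibility of $A$, of $A^{*}$ and of the dual
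of $A^{-1}$, so this is the usual notion \cite[\S2.4]{GM}.

\subsection{The automaton associated with an action.}
Let $\Delta_1,\Delta_2$ be connected, locally finite simple graphs with base vertices
$o_1,o_2$, and write $\sim$ for adjacency. Suppose that a group $\Gamma$ acts on both graphs,
and that it is simply transitive on the pairs of vertices $(v_1,v_2)$ with $v_i\in\Delta_i$.
Put
\begin{align*}
H&=\{\gamma\in\Gamma:\gamma o_2=o_2\}, & Q&=\{q\in H: qo_1\sim o_1\},\\
K&=\{\gamma\in\Gamma:\gamma o_1=o_1\}, & X&=\{x\in K: xo_2\sim o_2\}.
\end{align*}
The sets $Q$ and $X$ are finite and closed under inversion. The group $H$ is simply transitive
on the vertices of $\Delta_1$, so $h\mapsto ho_1$ identifies $\Delta_1$ with the Cayley graph
of $(H,Q)$. In particular $Q$ generates $H$. Likewise $\Delta_2$ is the Cayley graph of
$(K,X)$.

\begin{proposition}\label{prop:automaton}
The solutions $(q,x,y,r)\in Q\times X\times X\times Q$ of
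\begin{equation}\label{eq:square}
qx=yr
\end{equation}
are the squares of a bi-reversible automaton $A$. The group $G(A)$ is isomorphic to the image
of $H$ in $\Aut(\Delta_2)$, each state corresponding to its own image. Exchanging $\Delta_1$
and $\Delta_2$ replaces $A$ by an automaton isomorphic to $A^{*}$.
\end{proposition}
\begin{proof}
Fix $q$ and $x$. Since $qxo_2\sim qo_2=o_2$, there is exactly one $y\in X$ with $yo_2=qxo_2$,
and \eqref{eq:square} forces this choice. The element $r=y^{-1}qx$ fixes $o_2$, and
$ro_1=y^{-1}qo_1\sim y^{-1}o_1=o_1$. So $r\in Q$, and $(q,x)$ extends to exactly one solution.
This defines $A$. Applying the same fact to the equivalent equations
$$q^{-1}y=xr^{-1},\qquad rx^{-1}=y^{-1}q,\qquad r^{-1}y^{-1}=x^{-1}q^{-1}$$
shows that $A$ is bi-reversible. The last equation also shows that inverting all states and
letters turns $A^{*}$ into the automaton obtained by exchanging the graphs.

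Identify $X^{*}$ with the set of walks in $\Delta_2$ starting at $o_2$, by sending
$x_1\dots x_k$ to
$$o_2,\ x_1o_2,\ x_1x_2o_2,\ \dots,\ x_1\cdots x_ko_2 .$$
Suppose that the state $q$ turns $x_1\dots x_k$ into $y_1\dots y_k$. Repeated use of
\eqref{eq:square} gives $qx_1\cdots x_j=y_1\cdots y_jr_j$ with $r_j\in Q$, and therefore
$qx_1\cdots x_jo_2=y_1\cdots y_jo_2$ for all $j$. So the state $q$ moves walks exactly as the
graph automorphism $q$ does, and $G(A)$ is the group induced by $H$ on these walks. As
$\Delta_2$ is connected, an element of $H$ fixes all of them if and only if it acts trivially
on $\Delta_2$.
\end{proof}

\subsection{Buildings}
Fix $n\ge2$. The graph $\Delta_p$ has as vertices the homothety classes of $\Z_p$-lattices in
$\Q_p^n$. Two classes are adjacent if they have representatives with
$p\Lambda\subsetneq\Lambda'\subsetneq\Lambda$. Thus the neighbors of $o_p=[\Z_p^n]$ correspond
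to the proper nonzero subspaces of $\F_p^n$. There are $p+1$ of these for $n=2$, and
$2(p^2+p+1)$ for $n=3$. We use the following standard facts \cite[\S6.9]{AB},
\cite[II.1]{Ser}. The graph $\Delta_p$ is infinite and connected, and for $n=2$ it is a tree.
The group $\PGL_n(\Q_p)$ acts on it faithfully and vertex transitively, and the stabilizer of
$o_p$ is the compact open subgroup $\PGL_n(\Z_p)$.

\begin{corollary}\label{cor:lattice}
Let $\Gamma<\PGL_n(\Q_p)\times\PGL_n(\Q_l)$ project injectively to both factors and act simply
transitively on the vertices of $\Delta_p\times\Delta_l$. Let $A$ be the associated automaton.
Then $G(A)$ is isomorphic to a cocompact lattice in $\PGL_n(\Q_p)$, and its Cayley graph with
respect to the states is $\Delta_p$.
\end{corollary}
\begin{proof}
The action of $\Gamma$ on $\Delta_l$ is faithful, so $G(A)\cong H$ by Proposition
\ref{prop:automaton}. View $H$ as a subgroup of $\PGL_n(\Q_p)$. It is simply transitive on the
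vertices of $\Delta_p$, which means that $H\cap\PGL_n(\Z_p)=1$ and
$H\cdot\PGL_n(\Z_p)=\PGL_n(\Q_p)$. Hence it is discrete and cocompact.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Matrices over two rings}
We treat the two cases of Theorem \ref{thm:main} together, with the following data, where
$\omega$ is a primitive cube root of unity.
$$
\begin{array}{c|cccccc}
 & \cO & n & e & \delta & \theta & \rho\\ \hline
\text{(a)} & \Z[i] & 2 & 4 & 2+2i & 2 & 1/2\\
\text{(b)} & \Z[\omega] & 3 & 3 & 3 & \sqrt{-3} & 1/3
\end{array}
$$
The ring $\cO$ is a principal ideal domain, and every prime $p\equiv1\pmod e$ factors as
$p=\pi\bar\pi$ with $\pi$ and $\bar\pi$ coprime. The ideal $\delta\cO$ is stable under
conjugation and contains $\theta^2$. We need three more observations.
\begin{enumerate}
\item[(i)] For every $z\in\C$ there is $c\in\cO$ with $|z-c|^2\le\rho$. Indeed $\sqrt\rho$ is
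the circumradius of the unit square, respectively of the unit equilateral triangle.
\item[(ii)] The units of $\cO$ map bijectively onto the units of $\cO/\delta\cO$. Both groups
have order $4$, respectively $6$, and two units differ by at most $2<|\delta|$.
\item[(iii)] If $v\in\cO^n$ and $\sum|v_j|^2\equiv1\pmod e$, then one coordinate of $v$ is prime
to $\delta$ and the others are divisible by $\theta$. Indeed, norms are $0$, $1$ or $2$ modulo
$4$ in case (a), and $0$ or $1$ modulo $3$ in case (b). In either case one of the $n$ summands
must be $1$ and the others $0$ modulo $e$.
\end{enumerate}

Let $g^{*}$ denote the conjugate transpose of $g$. For a positive integer $m\equiv1\pmod e$,
define
$$S(m)=\{g\in M_n(\cO):\ g^{*}g=mI,\ \ g_{jj}\equiv1\ (\operatorname{mod}\delta)
\text{ for all }j\}.$$

\begin{lemma}\label{lem:normal}
We have $S(m)^{*}=S(m)$ and $S(m)S(m')\subset S(mm')$. Any $g\in M_n(\cO)$ with $g^{*}g=mI$ can
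be brought into $S(m)$ by permuting its columns and multiplying them by units.
\end{lemma}
\begin{proof}
If $g^{*}g=mI$ then also $gg^{*}=mI$, which gives the first claim. By (iii), every row and every
column of $g$ has exactly one entry prime to $\delta$. Move these entries to the diagonal and
use (ii) to obtain the last claim. If $g\in S(m)$ and $g'\in S(m')$, their off-diagonal entries
are divisible by $\theta$, again by (iii). So $(gg')_{jj}\equiv g_{jj}g'_{jj}\equiv1$ modulo
$\delta$.
\end{proof}

The next lemma is classical (see \cite{Fei} for $\Z[\omega]$), and the proof is Hermite's.
Hermitian forms are linear in the second variable.

\begin{lemma}\label{lem:hermite}
Let $L$ be a free $\cO$-module of rank $k\le n$ with a positive definite $\cO$-valued Hermitian
form of Gram determinant $1$. Then $L$ has an orthonormal basis.
\end{lemma}
\begin{proof}
First let the form be any positive definite $\C$-valued one. Write $d(L)$ for the Gram
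determinant and $\mu(L)$ for the least squared length of a nonzero vector. A shortest vector
$v$ is primitive, so it belongs to a basis. The orthogonal projection $L'$ of $L$ to $v^{\perp}$
therefore has rank $k-1$, and $d(L)=\mu(L)d(L')$. By (i), every nonzero $w\in L'$ lifts to a
vector $w+zv\in L$ with $|z|^2\le\rho$. Hence $\mu(L)\le\|w\|^2+\rho\mu(L)$, that is,
$\mu(L')\ge(1-\rho)\mu(L)$. Induction on $k$ gives
$$d(L)\ge(1-\rho)^{k(k-1)/2}\mu(L)^k .$$
Under the hypotheses of the lemma this yields $\mu(L)\le(1-\rho)^{-(n-1)/2}$, which is
$\sqrt2$ in case (a) and $3/2$ in case (b). Since $\mu(L)$ is a positive integer, it equals $1$.
The projection $w\mapsto w-\langle v,w\rangle v$ now maps $L$ into itself. So $L=\cO v\oplus L'$
with $d(L')=1$, and we conclude by induction.
\end{proof}

We apply this to sublattices of $\cO^n$, in the manner of Kneser's neighbor method \cite{Kne}.

\begin{lemma}\label{lem:neighbor}
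Let $p=\pi\bar\pi\equiv1\pmod e$ be a prime, and let $W$ be a subspace of
$(\cO/\pi\cO)^n=\F_p^n$. Then there is $g\in S(p)$ whose columns span $W$ modulo $\pi$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem, the additive map
$$\cO^n\to\F_p^n\times\F_p^n,\qquad v\mapsto(v\bmod\pi,\ \bar v\bmod\pi)$$
is onto. Let $L$ be the preimage of $W\times W^{\perp}$, where $W^{\perp}$ is the annihilator of
$W$ for the dot product. Then $L$ is an $\cO$-submodule of index $p^n$, and its reduction modulo
$\pi$ is $W$. For $v,w\in L$, both $v^{*}w$ and its conjugate $w^{*}v$ are divisible by $\pi$,
so $p$ divides $v^{*}w$. The form $v^{*}w/p$ on $L$ is thus $\cO$-valued, and its Gram
determinant is $[\cO^n:L]/p^n=1$. Take an orthonormal basis, given by Lemma \ref{lem:hermite},
as the columns of $g$. Then $g^{*}g=pI$, and Lemma \ref{lem:normal} brings $g$ into $S(p)$
without changing the span of its columns.
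\end{proof}

\subsection{A simply transitive group}
Fix distinct primes $p=\pi\bar\pi$ and $l=\varpi\bar\varpi$, both congruent to $1$ modulo $e$.
Let $F$ be the fraction field of $\cO$, and let $\Gamma$ be the image of
$\bigcup_{a,b\ge0}S(p^al^b)$ in $\PGL_n(F)$. It is a group by Lemma \ref{lem:normal}, because
$g^{*}$ represents the inverse of $g$. The completions of $\cO$ at $\pi$ and at $\varpi$ are
$\Z_p$ and $\Z_l$. They embed $\Gamma$ in $\PGL_n(\Q_p)$ and in $\PGL_n(\Q_l)$.

\begin{proposition}\label{prop:transitive}
The group $\Gamma$ is simply transitive on the vertices of $\Delta_p\times\Delta_l$.
\end{proposition}
\begin{proof}
Let $g\in S(p)$. From $gg^{*}=pI$ we see that $g\in\GL_n(\Z_l)$ and that
$p\Z_p^n\subset g\Z_p^n\subset\Z_p^n$. So $g$ fixes $o_l$, and by Lemma \ref{lem:neighbor} we
can choose $g$ to take $o_p$ to any given neighbor. Since $\Delta_p$ is connected, the
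stabilizer of $o_l$ is transitive on its vertices. In the same way the stabilizer of $o_p$ is
transitive on the vertices of $\Delta_l$. Hence $\Gamma$ is transitive on pairs.

Now suppose that $g\in S(p^al^b)$ fixes $o_p$ and $o_l$. Write $g=cu$, where $c\in\cO$ and the
entries of $u\in M_n(\cO)$ have no common prime factor. Then $u^{*}u=mI$ for some integer $m$
dividing $p^al^b$. The matrix $u$ fixes $o_p$ and is nonzero modulo $\pi$, so
$u\in\GL_n(\Z_p)$. If $p$ divided $m$, then $u^{*}=mu^{-1}$ would vanish modulo $\pi$, and
$\bar\pi$ would divide every entry of $u$. Thus $p\nmid m$, similarly $l\nmid m$, and $m=1$.

Each column of $u$ therefore has a single nonzero entry, which is a unit. The congruences
$cu_{jj}\equiv1\pmod\delta$ show that these entries lie on the diagonal and are congruent to one
another. By (ii) they are equal. So $g$ is scalar and represents the identity of $\Gamma$.
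\end{proof}

Let $A$ be the bi-reversible automaton that Proposition \ref{prop:automaton} associates with
$\Gamma$. Its states correspond to the neighbors of $o_p$ and its letters to the neighbors of
$o_l$, so their numbers are as stated in Theorem \ref{thm:main}. Corollary \ref{cor:lattice}
applies to $A$, and to $A^{*}$ with $p$ and $l$ exchanged. It remains to treat $G(A)$ in each
case.

\medskip
\noindent{\it Note: } The proof above makes $A$ explicit. Its states are the projective classes
of the non-scalar matrices in $S(p)$, and its letters are those of the non-scalar matrices in
$S(l)$.

\subsection{A free group}
Consider case (a). A non-scalar $2\times2$ matrix with scalar square has trace $0$, by the
Cayley--Hamilton theorem. But every matrix in $S(m)$ has trace congruent to $2$ modulo $2+2i$,
hence nonzero. So $\Gamma$ has no element of order two, and the $p+1$ states form $(p+1)/2$
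pairs $\{q,q^{-1}\}$. Choose one state from each pair. A nonempty reduced word in the chosen
states traces a walk without backtracking in the Cayley graph of $G(A)$. This graph is the tree
$\Delta_p$, so the walk is not closed and the word is nontrivial. This proves Theorem
\ref{thm:main}(a). \qed

\medskip
\noindent{\it Remark: } If $g\in S(p)$ represents a state, then $\det g$ has norm $p^2$ and is
divisible by $\pi$ exactly once. It is also congruent to $1$ modulo $\delta$, so $\det g=p$.
Hence $g^{*}$ is the adjugate of $g$, and
$$g=\begin{pmatrix}a+bi&c+di\\-c+di&a-bi\end{pmatrix},\qquad a^2+b^2+c^2+d^2=p,$$
with $a$ odd and $b,c,d$ even. Conversely, every such matrix lies in $S(p)$ up to sign. These
are the quaternions of \cite[\S3.1]{GM}, so up to labelling $A$ is the automaton described there.

\subsection{A Kazhdan group}
Consider case (b). By Corollary \ref{cor:lattice}, $G(A)$ is a cocompact lattice in
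$\PGL_3(\Q_p)$, and it is infinite because $\Delta_p$ is. We recall Kazhdan's results
\cite[Theorems 1.4.15, 1.3.4 and 1.7.1]{BHV}. The group $\SL_3(\Q_p)$ has property $(T)$. The
property passes to quotients. A closed subgroup of finite covolume in a locally compact group
has it if and only if the ambient group does. The image of $\SL_3(\Q_p)$ in $\PGL_3(\Q_p)$ is
closed and of finite index, so $\PGL_3(\Q_p)$ has property $(T)$, and therefore so does $G(A)$.
This proves Theorem \ref{thm:main}(b). \qed

\medskip
\noindent{\it Remark: } Corollary \ref{cor:lattice} applies to every lattice in
$\PGL_n(\Q_p)\times\PGL_n(\Q_l)$ that is simply transitive on vertices and is irreducible, in the
sense that the closure of each projection contains $\PSL_n$. Indeed, the kernel of one
projection is a discrete subgroup of the other factor, normalized by $\PSL_n$. It is trivial,
because $\PSL_n$ is simple, is not discrete, and has trivial centralizer in $\PGL_n$. For $n=2$
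and a torsion free lattice, the argument with reduced words then gives
\cite[Proposition 3.4]{GM}. For $n=3$ we obtain \cite[Proposition 3.7]{GM}.

\begin{thebibliography}{EFMP}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications},
Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)},
Cambridge University Press, 2008.

\bibitem[BK]{BK} I. Bondarenko and B. Kivva, \emph{Automaton groups and complete square
complexes}, Groups Geom. Dyn. 16 (2022), 305--332.

\bibitem[CV]{CV} P.-E. Caprace and J. Vast, \emph{Ascending chains of irreducible lattices,
bi-reversible automata and affine arithmetic groups}, arXiv:2607.14856.

\bibitem[EFMP]{EFMP} S. Evra, B. Feigon, K. Maurischat and O. Parzanchevski, \emph{Ramanujan
bigraphs}, arXiv:2312.06507.

\bibitem[EP]{EP} S. Evra and O. Parzanchevski, \emph{Ramanujan complexes and golden gates in
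$PU(3)$}, arXiv:1810.04710.

\bibitem[Fei]{Fei} W. Feit, \emph{Some lattices over $\Q(\sqrt{-3})$}, J. Algebra 52 (1978),
248--263.

\bibitem[Fra]{Fra} D. Francoeur, \emph{On bireversible automata and commensurators of groups in
automorphisms of their Cayley graphs}, arXiv:2507.09784.

\bibitem[GM]{GM} Y. Glasner and S. Mozes, \emph{Automata and square complexes}, Geom. Dedicata
111 (2005), 43--64. Numbering as in arXiv:math/0306259.

\bibitem[Kne]{Kne} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8
(1957), 241--250.

\bibitem[LPS]{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs},
Combinatorica 8 (1988), 261--277.

\bibitem[MNS]{MNS} O. Macedo\'nska, V. Nekrashevych and V. Sushchansky, \emph{Commensurators of
groups and reversible automata}, Dopov. Nats. Akad. Nauk Ukr. (2000), no. 12, 36--39.

\bibitem[Mum]{Mum} D. Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$,
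$p_g=q=0$}, Amer. J. Math. 101 (1979), 233--244.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[SVV]{SVV} B. Steinberg, M. Vorobets and Y. Vorobets, \emph{Automata over a binary
alphabet generating free groups of even rank}, Internat. J. Algebra Comput. 21 (2011), 329--354.

\bibitem[VV]{VV} M. Vorobets and Y. Vorobets, \emph{On a free group of transformations defined
by an automaton}, Geom. Dedicata 124 (2007), 237--249.

\end{thebibliography}
\end{document}
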